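# Tight Bounds for Truthful Mediators in Routing Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak mediator for a routing game collects unverified reports of where the players want to travel, sets anonymous edge tolls, and suggests routes that it cannot enforce. How close can it come to being both truthful and efficient? For $n$ players, $m$ edges and convex Lipschitz latencies, Rogers, Roth, Ullman and Wu (EC 2015) gave a mediator with equilibrium error $\tilde O(m^{3/2}n^{4/5})$ and excess average latency $\tilde O(mn^{4/5})$. Under the same assumptions and with the same range of tolls, we reduce both errors to $O(m\sqrt n)$. We also prove that no mediator, randomized or not, can make both $o(m\sqrt n)$. For networks of bounded size we determine the tradeoff between the two errors: their optimal product is $\Theta(n)$. Our mediator is deterministic and runs in polynomial time. It charges each player the average externality of the next $\sqrt n$ users of an edge, which makes equilibrium prices insensitive to any single report.

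## 1 Introduction

In an atomic routing game, each of $n$ players picks a path between her own source and destination, and the delay on an edge grows with the number of players on it. Selfish routing can be far from optimal, and the textbook remedy is to toll the edges. The right tolls depend on the players' demands, however, and a designer who has to ask for the demands meets three difficulties.

1. A player may lie, or stay silent, in order to lower the tolls on her path.
2. She may lie in order to have other players steered off her path.
3. She may ignore the route she is given.

Rogers, Roth, Ullman and Wu [RRUW15] modeled such a designer as a *weak mediator*. The goal is that *good behavior*, meaning a truthful report followed by obedience, should be an approximate equilibrium for every profile of demands and should produce a nearly optimal flow. When edge latencies range up to $n$, their mediator has errors of order $n^{4/5}$. To our knowledge this bound has not been improved, and no lower bound was known. We show that the correct order is $\sqrt n$.

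### 1.1 Our Techniques and Main Results

The mediator of [RRUW15] gets its incentives from joint differential privacy, which limits the effect of one report on everything the other players see. A player's cost depends on much less than this. It is determined by the *price* of each edge, which is its latency plus its toll. We stabilize the prices directly, in three steps.

1. We replace the marginal-cost toll $y\ell_e'(y)$ by $y(\ell_e(y+k)-\ell_e(y))/k$. This costs $O(k)$ in average latency per edge of a route, and makes the price an $O(n/k)$-Lipschitz function of the load.
2. We compute a fractional equilibrium for these prices. One report moves its price vector very little, even if it moves the flow a great deal.
3. We round the fractional flow without changing the loads much.

Write $\eta_{eq}$ for the most a player can gain by deviating, and $\eta_{opt}$ for the excess of the average latency over the optimum. Let $L\le m$ be the largest number of edges on a simple path.

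**Theorem 1.1 (Informal).** *Every large routing game has a deterministic polynomial-time mediator with*
$$\eta_{eq}=O(L\sqrt n)\qquad\text{and}\qquad \eta_{opt}=O(L\sqrt n).$$
*There are games in which every mediator has $\max\{\eta_{eq},\eta_{opt}\}=\Omega(m\sqrt n)$.*

Here, as in [RRUW15], tolls are nonnegative and $O(n)$. On a fixed network the flow is therefore a $(1+o(1))$-approximation whenever the optimal average latency grows faster than $\sqrt n$.

Three further results hold for a fixed network. Varying $k$ gives $\eta_{eq}=O(n/k)$ and $\eta_{opt}=O(k)$, and this curve is optimal when players can see the tolls. If the latencies have second derivatives $O(1/n)$, both errors are bounded independently of $n$ (Corollary 3.5). Finally, the $\sqrt n$ rate can be achieved together with joint differential privacy (Appendix A).

The lower bound uses two roads, each filled to the point where it starts to congest. A small shift in demand reverses the direction in which traffic should be diverted. Prices must then swing by $\Omega(mn)$ to keep the diverted players obedient, and some single report is responsible for a large part of that swing.

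### 1.2 Related Work

The model and the closest earlier result are from [RRUW15]. That paper builds on the private mediators of [KPRU14, RR14, KPRRU15]; see also [CKRW15] for aggregative games. Those mediators select an equilibrium of the untolled game. Hsu et al. [HHRW16] use private dual prices to obtain approximate truthfulness for linearly separable convex programs, in which a player's value depends only on her own allocation.

The idea that agents in a large market can barely move prices goes back to Roberts and Postlewaite [RP76]; see [AB19, Ngu26] for later developments. Regularization has been used to make prices determine an allocation [CLRRW16] and to bring VCG payments close to competitive prices [Bra21]. Sakai and Kawase [SK26] study approximate strategyproofness with tolls in a different setting, the bottleneck model.

The tools in our upper bound are classical. Marginal-cost tolls and the potential function are in Beckmann, McGuire and Winsten [BMW56]. The sensitivity of traffic equilibria to demand is studied in [Hal78, DN84, EFO10]. Lemma 3.3 adds two variational inequalities, as is standard in that literature and in the stability analysis of regularized learning [BE02]. Our rounding step is the Shapley–Folkman–Starr argument [Sta69, Cas75], which Liu, Oudjane and Wan [LOW20] apply to aggregative games of complete information. What is new here is the mediator built from these tools, its guarantees, and the matching lower bounds.

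## 2 Model

### 2.1 The Routing Game

Let $G=(V,E)$ be a directed graph with $m$ edges. A *demand* is an ordered pair of distinct vertices joined by a path, and $\mathcal S$ is the set of demands. The *routes* $\mathcal F(s)$ of a demand $s$ are the simple paths joining its endpoints. We identify a route with its incidence vector in $\{0,1\}^m$. Norms are Euclidean, so every route $P$ has $\|P\|\le\sqrt L$. Throughout,
$$r=\min\{m,n\}.$$

A *flow* for $\mathbf s\in\mathcal S^n$ is a tuple $\mathbf P=(P_1,\dots,P_n)$ with $P_i\in\mathcal F(s_i)$. Its *load* is $Y=\sum_iP_i$, and its average latency is
$$\phi(\mathbf P)=\frac1n\sum_e Y_e\,\ell_e(Y_e).$$
The minimum of $\phi$ over flows is $\mathrm{OPT}(\mathbf s)$. We write $\ell(Y)$ for the vector $(\ell_e(Y_e))_e$, and likewise for other functions indexed by edges. A route $P\in\mathcal F(s)$ is *$\xi$-shortest under* $p\in\mathbb R^m$ if $\langle p,P\rangle\le\langle p,Q\rangle+\xi$ for all $Q\in\mathcal F(s)$.

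We keep the hypotheses of [RRUW15].

**Assumption 2.1.** Each $\ell_e:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ is nondecreasing, convex, twice differentiable and $\gamma$-Lipschitz, where $\gamma>0$, and satisfies $\ell_e(n)\le n$.

### 2.2 Mediators

Each player sends the mediator a demand, or the symbol $\bot$ to opt out. The mediator, possibly at random, outputs a toll vector $\tau$ and suggests to each participant a route for the demand she reported. Each player then takes any route for her true demand. Her cost is the sum of the latencies and tolls on it.

With *visible tolls*, her choice of route may depend on her suggestion and on $\tau$. With *hidden tolls*, it may depend only on her suggestion. The latter is the formal definition in [RRUW15]. Visible tolls allow more deviations, so upper bounds for visible tolls and lower bounds for hidden tolls hold in both models.

**Definition 2.2.** An *$(\eta_{eq},\eta_{opt})$-mediator* always outputs $\tau\in[0,\gamma n]^m$ and satisfies the following for every $\mathbf s\in\mathcal S^n$.

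1. If all other players follow good behavior, no player can lower her expected cost by more than $\eta_{eq}$ by departing from it. That is, good behavior is an $\eta_{eq}$-approximate ex-post Nash equilibrium.
2. Under good behavior, $\mathbb E\,\phi(\mathbf P)\le \mathrm{OPT}(\mathbf s)+\eta_{opt}$.

The following lemma reduces incentives to the stability of prices.

**Lemma 2.3.** *Consider two outcomes of a mediator, one on truthful reports and one with only player $i$'s report changed. Let $Y,Y'$ be the loads of the suggested routes and $\tau,\tau'$ the tolls. Let $p,p'\in\mathbb R^m$, and suppose $i$'s suggestion $P_i$ in the first outcome is $\xi$-shortest under $p$. If the others obey, then $i$'s cost for obeying in the first outcome exceeds her cost for any $Q\in\mathcal F(s_i)$ in the second by at most*
$$\xi+\sqrt L\,\Big(\|\ell(Y)+\tau-p\|+\|p-p'\|+\|\ell(Y')+\tau'-p'\|\Big).$$

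*Proof.* Player $i$ contributes at most $1$ to $Y'_e$. When she takes $Q$, the actual load on each $e\in Q$ is therefore at least $Y'_e$, and she pays at least $\langle\ell(Y')+\tau',Q\rangle$. Her gain is at most
$$\langle \ell(Y)+\tau-p,P_i\rangle+\langle p,P_i-Q\rangle+\langle p-p',Q\rangle+\langle p'-\ell(Y')-\tau',Q\rangle .$$
The second term is at most $\xi$. Apply Cauchy–Schwarz to the other three. ∎

We can now state the main results. Running time counts arithmetic operations and evaluations of the latencies.

**Theorem 2.4.** *For every game satisfying Assumption 2.1 and every $k\in[1,n]$, there is a deterministic polynomial-time $(\eta_{eq},\eta_{opt})$-mediator for visible tolls with*
$$\eta_{eq}=\gamma L\Big(\frac{12n}{k}+2\sqrt r\Big),\qquad \eta_{opt}=\gamma L\big(k+\sqrt r+5\big).$$
*In particular, $k=\sqrt n$ gives $\eta_{eq}\le14\gamma L\sqrt n$ and $\eta_{opt}\le 7\gamma L\sqrt n$.*

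**Theorem 2.5.** *There are absolute constants $c_0,n_0>0$ such that for all $m\ge6$ and $n\ge n_0$, some network with $m$ edges satisfies Assumption 2.1 with $\gamma=1$ and has the following properties.*

1. *With visible tolls, for every $1\le k\le c_0n$, every $(\eta_{eq},\eta_{opt})$-mediator with $\eta_{opt}\le mk$ has $\eta_{eq}\ge c_0\,mn/k$.*
2. *Even with hidden tolls, every $(\eta_{eq},\eta_{opt})$-mediator has $\max\{\eta_{eq},\eta_{opt}\}\ge c_0\,m\sqrt n$.*

For $\sqrt r\le k\le n/\sqrt r$, a range that always contains $\sqrt n$, Theorem 2.4 gives $\eta_{eq}=O(mn/k)$ and $\eta_{opt}=O(mk)$. This is the curve in Theorem 2.5. Outside that range we leave a gap of at most a factor $O(\sqrt m)$.

## 3 Flow Mediator with Smoothed Tolls

Fix $k\in[1,n]$. For $y\ge0$, define the *smoothed toll* and the *price* of edge $e$ by
$$\tau^k_e(y)=\min\{y,n\}\cdot\frac{\ell_e(y+k)-\ell_e(y)}{k},\qquad p_e(y)=\ell_e(y)+\tau^k_e(y).$$
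Set $\Lambda=3\gamma n/k$.

A *population* is a finite list of demands. A *fractional flow* gives each member $j$ a distribution $w_j$ on her routes. We write $x_j\in[0,1]^m$ for the mean of $w_j$ and $y=\sum_jx_j$ for the load.

**Definition 3.1.** Let $N$ be the larger of $n$ and the size of the population. A fractional flow with load $y$ is *balanced* if every route in the support of every $w_j$ is $(\Lambda/N)$-shortest under $p(y)$.

Populations larger than $n$ occur only in Appendix A.

> **Algorithm 1: SmoothToll$(k)$**
>
> 1. Compute a balanced fractional flow for the reported demands, omitting players who opt out. Let $y$ be its load.
> 2. For each participant $i$, choose $P_i$ in the support of $w_i$ so that $Y=\sum_iP_i$ satisfies $\|Y-y\|\le\sqrt{Lr}$.
> 3. Suggest $P_i$ to player $i$, and set the constant tolls $\tau=\tau^k(y)$.

Section 4 implements Steps 1 and 2 deterministically in polynomial time. In this section we treat them as black boxes.

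### 3.1 Smoothed Tolls

Define $\Psi_e(z)=\int_0^zp_e(u)\,du$ and the potential $\Psi(y)=\sum_e\Psi_e(y_e)$. We first check that prices vary slowly and that $\Psi$ is close to the total latency.

**Lemma 3.2.** *For every edge $e$:*

- *(a) $0\le\tau_e^k(y)\le\gamma\min\{y,n\}$;*
- *(b) $p_e$ is nondecreasing and $\Lambda$-Lipschitz;*
- *(c) $0\le\Psi_e(z)-z\ell_e(z)\le\gamma kz$ for $0\le z\le n$.*

*Proof.* Drop the subscript, and let $\sigma(y)=(\ell(y+k)-\ell(y))/k$. Then $0\le\sigma\le\gamma$, which gives (a).

By convexity, $\sigma'(y)=(\ell'(y+k)-\ell'(y))/k$ lies in $[0,\gamma/k]$. So $p$ is nondecreasing, with Lipschitz constant at most $\gamma+\gamma+n\gamma/k\le\Lambda$. This is (b).

For (c), we have $\Psi(z)-z\ell(z)=\int_0^zu\,(\sigma(u)-\ell'(u))\,du$, and convexity gives $\ell'(u)\le\sigma(u)\le\ell'(u+k)$. The integral is therefore nonnegative and at most
$$z\int_0^z\big(\ell'(u+k)-\ell'(u)\big)du=z\Big[\big(\ell(z+k)-\ell(z)\big)-\big(\ell(k)-\ell(0)\big)\Big]\le\gamma kz.\qquad∎$$

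**Remark.** Part (b) needs the smoothing. For the latency in Section 5.1, the usual toll $(y-1)(\ell(y)-\ell(y-1))$ jumps by $\Omega(n)$ between two consecutive integers. The analysis in [RRUW15, Appendix B] treats that toll as $\gamma$-Lipschitz, which Assumption 2.1 does not imply. We use no result of that paper.

### 3.2 Stability of Prices

**Lemma 3.3.** *Suppose two populations have the same demands once at most one member is deleted from each. If $y,y'$ are the loads of balanced flows for them, then*
$$\|p(y)-p(y')\|\le3\Lambda\sqrt L .$$

*Proof.* Write $p=p(y)$ and $p'=p(y')$. Let $N,N'$ be as in Definition 3.1. For each common member $j$, balance gives
$$\langle p,x_j-x_j'\rangle\le\Lambda/N\qquad\text{and}\qquad\langle p',x_j'-x_j\rangle\le\Lambda/N'.$$
There are at most $\min\{N,N'\}$ common members. Adding these inequalities over them gives $\sum_j\langle p-p',x_j-x'_j\rangle\le2\Lambda$.

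Let $x,x'$ be the means for the deleted members, with $0$ for a member who is absent. Both vectors are nonnegative, so $\|x-x'\|^2\le\|x\|^2+\|x'\|^2\le2L$. Hence
$$\langle p-p',y-y'\rangle\le2\Lambda+\sqrt{2L}\,\|p-p'\|.$$

By Lemma 3.2(b), every edge satisfies $(p_e-p_e')(y_e-y_e')\ge(p_e-p_e')^2/\Lambda$. So $u=\|p-p'\|/\Lambda$ satisfies $u^2\le2+\sqrt{2L}\,u$. It follows that $u\le\sqrt{2L}+\sqrt2\le3\sqrt L$. ∎

### 3.3 Analysis of SmoothToll

The last ingredient is a welfare bound for flows whose routes are nearly shortest.

**Lemma 3.4.** *Let $y\in\mathbb R^m_{\ge0}$. Let $\mathbf P$ be a flow for $\mathbf s$ in which every route is $\xi$-shortest under $p(y)$. Let $Y$ be its load and $\rho=\|Y-y\|$. Then*
$$\phi(\mathbf P)\le\mathrm{OPT}(\mathbf s)+\xi+\gamma kL+\gamma\sqrt L\,\rho+2\gamma\rho^2/n .$$

*Proof.* Let $Y^*$ be the load of an optimal flow. The function $\Psi$ is convex with gradient $p$, so
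$$\Psi(Y)\le\Psi(y)+\langle p(Y),Y-y\rangle,\qquad \Psi(Y^*)\ge\Psi(y)+\langle p(y),Y^*-y\rangle .$$
Subtracting,
$$\Psi(Y)-\Psi(Y^*)\le\langle p(y),Y-Y^*\rangle+\langle p(Y)-p(y),Y-y\rangle .$$
The first term is at most $n\xi$. For the second, Lemma 3.2(a) gives
$$|p_e(Y_e)-p_e(y_e)|\le\gamma|Y_e-y_e|+\gamma\max\{Y_e,y_e\}\le\gamma Y_e+2\gamma|Y_e-y_e|.$$
Since $\|Y\|\le n\sqrt L$, the second term is at most $\gamma n\sqrt L\rho+2\gamma\rho^2$.

Finally, Lemma 3.2(c) gives $n\phi(\mathbf P)\le\Psi(Y)$. Together with $\sum_eY_e^*\le nL$, it also gives $\Psi(Y^*)\le n\,\mathrm{OPT}(\mathbf s)+\gamma knL$. Combine these bounds and divide by $n$. ∎

*Proof of Theorem 2.4.* The tolls lie in $[0,\gamma n]$ by Lemma 3.2(a). In every run, the suggested routes are $(\Lambda/n)$-shortest under $p(y)$, and
$$\|\ell(Y)+\tau-p(y)\|=\|\ell(Y)-\ell(y)\|\le\gamma\sqrt{Lr}.$$
If one player misreports or opts out, Lemma 3.3 applies to the two populations. By Lemma 2.3, any deviation gains at most
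$$\Lambda/n+3\Lambda L+2\gamma L\sqrt r\ \le\ 4\Lambda L+2\gamma L\sqrt r. \tag{1}$$
By Lemma 3.4 with $\rho\le\sqrt{Lr}$ and $r\le n$, the excess average latency is at most
$$\Lambda/n+\gamma L\,(k+\sqrt r+2). \tag{2}$$
Substituting $\Lambda=3\gamma n/k$ gives the stated bounds. ∎

**Corollary 3.5.** *If in addition $\ell_e''\le\kappa/n$ on $[0,n+1]$ for all $e$, there is a deterministic polynomial-time mediator with*
$$\eta_{eq},\ \eta_{opt}=O\big(\kappa L+\gamma L\sqrt m\big).$$

*Proof.* Take $k=1$. In the proof of Lemma 3.2 we now have $\sigma'\le\kappa/n$ on $[0,n]$, and all loads lie in this interval. So the algorithm and its analysis go through with $\Lambda=2\gamma+\kappa$. Apply (1) and (2). ∎

The corollary covers affine latencies. It also covers latencies $\ell_e(y)=n\,g_e(y/n)$ for fixed twice continuously differentiable functions $g_e$.

## 4 Computing and Rounding a Balanced Flow

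### 4.1 Best Responses in Small Pieces

We use the usual potential argument for best-response dynamics, after dividing each player into small pieces.

**Lemma 4.1.** *A balanced fractional flow exists and can be computed deterministically in time polynomial in $N$ and the size of $G$.*

*Proof.* Split each member into $K=2NL$ pieces of weight $1/K$. Place every piece on a shortest route under $p(0)$, and call the resulting load $y^0$. While some piece is on a route $P$ that is not $(\Lambda/N)$-shortest under the current prices, move the first such piece to a shortest route $Q$. If this process stops, the flow is balanced.

The gradient of $\Psi$ is $\Lambda$-Lipschitz and $\|Q-P\|^2\le2L$. So a move changes $\Psi$ by at most
$$-\frac{\Lambda}{NK}+\frac\Lambda2\cdot\frac{2L}{K^2}=-\frac{\Lambda}{4N^2L}.$$
Initially,
$$\Psi(y^0)\le\langle p(0),y^0\rangle+\tfrac\Lambda2\|y^0\|^2\le\langle p(0),y^0\rangle+\tfrac\Lambda2N^2L.$$
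At all times, $\Psi(y)\ge\langle p(0),y\rangle\ge\langle p(0),y^0\rangle$. Hence there are at most $2N^4L^2$ moves. Each is found by shortest-path computations with nonnegative lengths. ∎

### 4.2 Rounding

**Lemma 4.2.** *Given a fractional flow with load $y$ for at most $n$ players, one can deterministically and in polynomial time choose $P_i$ in the support of each $w_i$ so that $\|\sum_iP_i-y\|^2\le Lr$.*

*Proof.* Let $n'$ be the number of players. The weights $w_i(P)$ are a nonnegative solution of the $n'+m$ linear equations
$$\sum_Pw_i(P)=1\quad\text{for each }i,\qquad \sum_{i,P}w_i(P)\,P=y.$$
By Gaussian elimination, pass to a basic nonnegative solution whose support is contained in the original one. It has at most $n'+m$ positive entries, and at least one for each player. So at most $r$ players still have more than one route. From now on, $w_i$ and $x_i$ refer to this solution.

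Give each of the other players her only route, and process the remaining players in order. Let $z$ be the sum of $P_j-x_j$ over the players processed so far. For the next player $i$,
$$\mathbb E_{P\sim w_i}\|z+P-x_i\|^2=\|z\|^2+\mathbb E\|P\|^2-\|x_i\|^2\le\|z\|^2+L.$$
Choose the route $P_i$ in the support that minimizes $\|z+P_i-x_i\|$. After at most $r$ steps, $z=\sum_iP_i-y$ and $\|z\|^2\le Lr$. ∎

## 5 Lower Bounds

### 5.1 The Network

Let $h=\lfloor(m-2)/4\rfloor\ge m/9$ and $c=\lfloor n/2\rfloor\ge n/3$. Let $\ell$ be the convolution of $\max\{0,y-c-\frac12\}$ with a smooth symmetric probability density supported on $[-\frac14,\frac14]$. It satisfies Assumption 2.1 with $\gamma=1$, and it equals $\max\{0,y-c-\frac12\}$ at every integer.

The network has distinguished vertices $u,u_1,u_2,v_1,v_2$. For each $a\in\{1,2\}$ it contains:

- an edge from $u$ to $u_a$ with latency $0$;
- a path of $h$ *congestible* edges from $u_a$ to $v_a$, each with latency $\ell$;
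- a *bridge*, which is a path of $h$ edges from $v_{3-a}$ to $v_a$, each with constant latency $c/4$.

Isolated edges of latency $0$ bring the total to $m$. *Road $a$* is the path from $u$ through $u_a$ to $v_a$. A player of *type $a$* has demand $(u,v_a)$. She has exactly two routes: road $a$, and the *detour* along the other road and across a bridge.

Let $H=hc/4\ge hn/12$ be the latency of a bridge. Tolls lie in $[0,n]$, so each of these routes costs between $0$ and
$$B:=6hn\le72H.$$

**Demand profiles.** Fix an integer $q$ with $2\le q\le c$, and designate $2q$ players as *flexible*. Of the rest, $c-q$ have demand $(u_1,v_1)$ and $c-q$ have demand $(u_2,v_2)$. If $n$ is odd, the last player has demand $(u,u_1)$. Each of these other players has only one route.

For an integer $t$ with $|t|\le q$, let $\mu_t$ be the distribution on profiles in which a uniformly random set of $q+t$ flexible players has type 1 and the other $q-t$ have type 2.

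Fix an $(\eta_{eq},\eta_{opt})$-mediator. Let $\mathbb E_t$ denote expectation over reports drawn from $\mu_t$ and over the mediator's randomness. Let $N_a$ be the number of type-$a$ players told to detour. Let $\lambda=\ell(Y)+\tau$ be the vector of edge costs in the suggested flow. For $|t|\le q/2$, let $C_a(t)$ be the expected cost of a uniformly random type-$a$ player under good behavior. Set
$$\delta=12\,\eta_{opt}/h,\qquad \eta=\eta_{eq}+h.$$

Efficiency nearly determines the number of detours.

**Lemma 5.1.** *If $t\ge0$, then $\mathbb E_t\big[|N_1-t|+N_2\big]\le\delta$. If $t\le0$, then $\mathbb E_t\big[|N_2+t|+N_1\big]\le\delta$.*

*Proof.* By symmetry, take $t\ge0$. The congestible edges of the two roads carry loads $c+z$ and $c-z$, where $z=t-N_1+N_2$. Since $z$ is an integer, the total latency is at least
$$hc|z|/2+H(N_1+N_2)=H\,(2|z|+N_1+N_2).$$
Taking $N_1=t$ and $N_2=0$ shows that $n\,\mathrm{OPT}\le Ht$. Using $N_1-t=N_2-z$, we obtain
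$$\frac{n(\phi-\mathrm{OPT})}{H}\ge2|z|-z+2N_2\ge|z|+2N_2\ge|N_1-t|+N_2 .$$
Take expectations and use $n/H\le12/h$. ∎

Incentives link neighboring values of $t$.

**Lemma 5.2.** *Let $|t|\le q/2$. Let $Q(\tau)$ be a route for type $a$ that depends only on the tolls, and is constant if tolls are hidden. Then*
$$C_a(t)\le\mathbb E_{t'}\langle\lambda,Q(\tau)\rangle+\eta$$
*holds for $t'=t$. It also holds for $t'=t-1$ if $a=1$, and for $t'=t+1$ if $a=2$.*

*Proof.* Draw a profile from $\mu_t$, and then a uniformly random type-$a$ player in it. Let her report truthfully if $t'=t$, and report the other type otherwise. The reported profile has distribution $\mu_{t'}$.

Now let her take $Q(\tau)$. No load exceeds its suggested value by more than $1$, and her route has $h$ congestible edges. So she pays at most $\langle\lambda,Q(\tau)\rangle+h$. Averaging the equilibrium inequality over the profile and the player proves the claim. ∎

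### 5.2 Visible Tolls

*Proof of Theorem 2.5(1).* Since $\eta_{opt}\le mk\le9hk$, we have $\delta\le108k$. Take $T=\lceil16000k\rceil$ and $q=2T$. Then $\delta B/T\le H/2$, and $q\le c$ if $c_0$ is small enough.

For each $t$, let $\bar\lambda=\mathbb E_t[\lambda\mid\tau]$. Let $d_a$ be the cost under $\bar\lambda$ of the cheaper route for type $a$. Put $D_a(t)=\mathbb E_t\,d_a$ and $\Delta(t)=D_1(t)-D_2(t)$. Apply Lemma 5.2 to the rule that picks the cheaper route under $\mathbb E_{t'}[\lambda\mid\tau]$. For $|t|\le T$ this gives
$$C_a(t)\le D_a(t)+\eta,\qquad C_1(t)\le D_1(t-1)+\eta,\qquad C_2(t)\le D_2(t+1)+\eta. \tag{3}$$

We also need lower bounds on $C_a(t)$. Let $F$ be the load of the flexible players, so that $Y-F$ is a fixed vector. Given $\tau$, the cost $\lambda_e$ is a nondecreasing function of $F_e$. Their conditional covariance is therefore nonnegative, and
$$(q+t)C_1(t)+(q-t)C_2(t)=\mathbb E_t\langle\lambda,F\rangle\ge\mathbb E_t\langle\bar\lambda,F\rangle .$$
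Under $\bar\lambda$, every route for type $a$ costs at least $d_a$. Because tolls are nonnegative, the detour for type 1 also costs at least $d_2+H$. With $X=d_2+H-d_1\in[-B,B]$, it follows that
$$(q+t)\big(C_1(t)-D_1(t)\big)+(q-t)\big(C_2(t)-D_2(t)\big)\ge\max\{0,\ \mathbb E_t[N_1X]\}. \tag{4}$$

*The function $\Delta$ grows slowly.* For $|t|\le T$, the weights $q+t$ and $q-t$ are within a factor $3$ of each other. So (4) and the first inequality of (3) give $C_a(t)\ge D_a(t)-3\eta$. For $-T<t\le T$, the other two inequalities of (3) then give
$$D_1(t)\le D_1(t-1)+4\eta,\qquad D_2(t-1)\le D_2(t)+4\eta.$$
Summing over $t$,
$$\Delta(T)-\Delta(-T)\le16T\eta. \tag{5}$$

*The function $\Delta$ must grow by a large amount.* At $t=T$, inequalities (3) and (4) give $\mathbb E_T[N_1X]\le2q\eta=4T\eta$. By Lemma 5.1, $\mathbb E_T[N_1X]\ge T\,\mathbb E_TX-\delta B$. Since $\mathbb E_TX=H-\Delta(T)$,
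$$\Delta(T)\ge H-4\eta-\delta B/T\ge H/2-4\eta .$$
Exchanging the roles of the two types gives the same lower bound on $-\Delta(-T)$.

Combining these bounds with (5) gives $H\le(16T+8)\eta\le24T\eta$, so $\eta\ge hn/(288T)$. For small enough $c_0$ this is at least $2h$. Then $\eta_{eq}=\eta-h\ge hn/(576T)=\Omega(mn/k)$. ∎

### 5.3 Hidden Tolls

With hidden tolls, a deviating player cannot pick the cheaper route after seeing $\tau$. We therefore make detours rare, so that always taking the direct road is almost as good.

*Proof of Theorem 2.5(2).* Take $q=c$ and $T=\lfloor\sqrt n/100\rfloor$. For large $n$ we have $1\le T\le q/2$. If $\delta>T/288$, then $\eta_{opt}=\Omega(m\sqrt n)$ and we are done. So assume $\delta\le T/288$.

Let $A_a$ be the cost of road $a$ under $\lambda$. This time, put $D_a(t)=\mathbb E_tA_a$ and $\Delta(t)=D_1(t)-D_2(t)$. Lemma 5.2, applied to the constant rule "take road $a$", shows that (3) holds with these definitions.

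Let $|t|\le T$. Lemma 5.1 gives $\mathbb E_tN_a\le T+\delta\le2T$. There are at least $q/2$ players of type $a$. Those who do not detour pay $A_a$, and the others pay at least $A_a-B$. Hence $C_a(t)\ge D_a(t)-4TB/q$. Combining this with (3) and summing as before,
$$\Delta(T)-\Delta(-T)\le4T\eta+16T^2B/q. \tag{6}$$

Now let $X=A_2+H-A_1\in[-B,B]$. A type-1 player who detours pays at least $A_1+X$. By (3),
$$\mathbb E_T[N_1X]\le(q+T)\big(C_1(T)-D_1(T)\big)\le n\eta .$$
As before, Lemma 5.1 gives $\Delta(T)\ge H-n\eta/T-\delta B/T$, and the same bound holds for $-\Delta(-T)$. With (6), we obtain
$$H\le\Big(\frac nT+2T\Big)\eta+\frac{\delta B}{T}+\frac{8T^2B}{q}.$$
Since $B\le72H$ and $q\ge n/3$, each of the last two terms is at most $H/4$. Thus $\eta=\Omega(H/\sqrt n)=\Omega(h\sqrt n)$. For large $n$, it follows that $\eta_{eq}=\eta-h=\Omega(m\sqrt n)$. ∎

We always have $\phi\le mn$. So Theorem 2.5 also applies, with adjusted constants, to mediators whose welfare guarantee fails with probability at most $1/n$.

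**Remark (the range of the tolls).** We took the range $[0,\gamma n]$ from [RRUW15]. A cap of $Cn$ for any constant $C$ changes only $B$ and the constants above. Some restriction on each side is necessary, however.

If tolls may be negative, suggest an optimal flow and set $\tau=-\ell(Y)$. Good behavior costs $0$ and every deviation costs at least $0$, so both errors vanish.

If tolls are nonnegative but uncapped, a rare large charge can cancel the effect of a report. Run SmoothToll$(1)$ on the latencies $\ell_e+\gamma$, and add $\gamma$ to every toll. Let $\Pi$ be the finite set of price vectors that can arise. They are strictly positive, and we may assume $|\Pi|>1$, since otherwise no report affects prices. With probability $1-\beta$, use this outcome, whose price vector is $p$. Otherwise draw $p'$ uniformly from $\Pi\setminus\{p\}$, suggest shortest routes under $p'$, and set $\tau=\theta p'-\ell(Y)$, where $\theta=(1-\beta)(|\Pi|-1)/\beta$. For small $\beta$ these tolls are nonnegative. The expected price of a shortest route for $s$ is
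$$(1-\beta)\sum_{p'\in\Pi}\min_{Q\in\mathcal F(s)}\langle p',Q\rangle,$$
whatever the reports. The term $3\Lambda L$ in (1) therefore disappears, and for small $\beta$ both errors are $O(\gamma L\sqrt m)$.

## Appendix A: Adding Joint Differential Privacy

A mediator is *$\varepsilon$-jointly differentially private* [KPRU14] if changing one player's report changes the probability of any event determined by the tolls and the other players' suggestions by a factor of at most $e^\varepsilon$. SmoothToll is not private, but it can be run on a noisy histogram of the demands.

**Theorem A.1.** *Under Assumption 2.1, for $|\mathcal S|/n\le\varepsilon\le1$, there is an $\varepsilon$-jointly differentially private mediator for visible tolls with*
$$\eta_{eq},\ \eta_{opt}=O\big(\gamma L(\sqrt n+|\mathcal S|/\varepsilon)\big).$$

On a fixed network, the rate thus remains $O(\sqrt n)$ even for $\varepsilon=n^{-1/2}$.

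*Proof.* Let $n_s$ be the number of reports equal to $s$. Draw independent integers $Z_s$ with $\Pr[Z_s=z]\propto e^{-\varepsilon|z|/2}$, as in [DMNS06, GRS09]. Set
$$\tilde n_s=1+\max\{0,n_s+Z_s\}.$$
With $k=\sqrt n$, compute a balanced flow for the population that has $\tilde n_s$ members of each demand $s$. Let $y$ be its load. Let $\bar w_s$ be the average of the route distributions of the members with demand $s$, and let $\bar x_s$ be its mean. Output the tolls $\tau^k(y)$, and suggest an independent draw from $\bar w_s$ to each player who reported $s$.

*Privacy.* One report changes $(n_s)_s$ by at most $2$ in $\ell_1$ norm. It therefore changes the probability of any value of $\tilde n$ by a factor of at most $e^\varepsilon$. The tolls and the other players' suggestions are generated from $\tilde n$ and those players' reports alone, so the same bound holds for them. This is the billboard argument of [HHRRW14, RR14].

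*Loads.* Let $\nu=\sqrt n+|\mathcal S|/\varepsilon\le2n$. Given $Z$, the suggested load $Y$ is a sum of independent routes and has mean $\sum_sn_s\bar x_s$. We also have $y=\sum_s\tilde n_s\bar x_s$ and $|\tilde n_s-n_s|\le|Z_s|+1$. Since $\mathbb EZ_s^2=O(\varepsilon^{-2})$, every profile of reports satisfies
$$\mathbb E\|Y-y\|^2\le nL+L\,\mathbb E\Big(\sum_s(|Z_s|+1)\Big)^2=O(L\nu^2).$$

*Welfare.* All suggested routes are $(\Lambda/n)$-shortest under $p(y)$. Taking expectations in Lemma 3.4 gives
$$\eta_{opt}=O\big(\gamma L(\sqrt n+\nu+\nu^2/n)\big)=O(\gamma L\nu).$$

*Incentives.* Couple the truthful run and the deviating run by using the same $Z$ in both. The two noisy populations then agree once at most one member is deleted from each, so Lemma 3.3 applies. Taking expectations in Lemma 2.3 gives
$$\eta_{eq}\le\Lambda/n+3\Lambda L+\gamma\sqrt L\;\mathbb E\big[\|Y-y\|+\|Y'-y'\|\big]=O(\gamma L\nu).\qquad∎$$
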